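\documentclass[amsmath,amssymb]{revtex4}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\rate}[1]{\|#1\|_{\rm t}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{The information cost of quantum nonlocality in the vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
If quantum nonlocality originates in a hidden interaction carried by the vacuum, how much information must that interaction carry? I answer this question for the correlations of the vacuum itself. For two separated bounded regions in $D$ space dimensions, I construct a classical model that reproduces all local measurements exactly. It exchanges more than $L$ bits with probability at most $\exp[-c(\ln L)^{1+1/D}]$. I then prove that the exponent is optimal. Every model limited to $L$ bits, even with two-way exchange and unlimited shared randomness, errs by at least $\exp[-C(\ln L)^{1+1/D}]$ on some pair of yes--no measurements. A finite mean number of bits therefore suffices, while no fixed number does, however small and distant the regions are. The law holds for free scalar fields and for conformal theories with the Cardy density of states.
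\end{abstract}

\maketitle

Einstein, Podolsky and Rosen asked whether the correlations of separated quantum systems have a local explanation \cite{epr}, and Bell proved that in general they do not \cite{bell}. One response is to postulate a hidden influence between the systems. Hong proposed that such an influence acts instantaneously, at any distance, through a ``shadow'' left in the quantum vacuum \cite{hong}. That proposal is qualitative: it gives no measure of the influence and no proof that one is needed. Much has been learned about the speed of hidden influences, since any finite speed leads to superluminal signalling \cite{bancal,li}. Their information content has been studied for finite-dimensional systems \cite{bct}. One bit simulates projective measurements on a singlet \cite{toner}, and a finite mean number of bits simulates any entangled state of given finite dimension \cite{mbcc}. It was recently shown that bounded messages suffice for qutrits but not for ququarts \cite{gois}. For the vacuum, Bell inequalities are maximally violated between touching regions \cite{sw}. Distant regions are entangled and distillable \cite{hc,vw}, and violate a Bell inequality after filtering \cite{rrs}. These papers leave open whether, without filtering, distant bounded regions need any influence at all \cite{hc,ww}, and I know of no published bound on its information content. How many bits must cross the vacuum in order to explain the vacuum's own correlations?

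Here I show that the answer is a sharp law, fixed by the dimension of space. I give an explicit hidden interaction that reproduces every pair of local measurements on the vacuum, and I prove that no other one improves the exponent in the distribution of its message length. The reason for the law is simple. Storing $n$ qubits in a bounded region takes an energy of order $n^{1+1/D}$. The vacuum supplies them to a distant observer with a probability exponentially small in that energy, and imitating them classically takes a number of bits exponential in $n$. The proof uses standard quantum field theory and does not assume the shadow formalism of Ref.~\cite{hong}.

First I state the result. Each bounded open region $O$ of Minkowski space, with $D\ge1$ space dimensions, carries a von Neumann algebra $\A(O)$. Larger regions have larger algebras, and algebras of spacelike separated regions commute. The translations $U(x)=e^{i(Hx^0-{\bf P}\cdot{\bf x})}$ act covariantly, satisfy $H\ge|{\bf P}|$, and fix the unit vector $\Omega$. Write $\omega(X)=\langle\Omega,X\Omega\rangle$, $\cone_\ell=\{|x^0|+|{\bf x}|<\ell\}$ and
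\be
\nu=1+1/D .
\ee
The letters $c,C$ denote positive constants that may change from line to line. They may depend on the theory and the regions, but never on the measurements.

Alice and Bob occupy nonempty bounded open regions $O_A$ and $O_B$ whose closures are spacelike separated. They measure POVMs $\{A_a\}\subset\A(O_A)$ and $\{B_b\}\subset\A(O_B)$ with any finite number of outcomes, and obtain $(a,b)$ with probability $\omega(A_aB_b)$. In a classical \emph{protocol}, each party is given a description of its own POVM only. The parties may use shared and private randomness, they exchange bits in both directions, and then each gives an output. Who speaks next, and whether the exchange has ended, is determined by the bits already sent and the shared randomness. The \emph{error} is the total variation distance between the output distribution and $\omega(A_aB_b)$.

Two properties of the theory are needed. To state the first, define the rate of change of an operator,
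\be
\rate{X}=\sup_{t\ne0}\frac{\|e^{itH}Xe^{-itH}-X\|}{|t|}.
\ee
It satisfies $\rate{XY}\le\rate X\|Y\|+\|X\|\rate Y$ and $\|HX\Omega\|\le\rate X$. For a self-adjoint contraction $X$ and a smooth function $f$ it also satisfies $\rate{f(X)}\le C_f\rate X$. This follows by writing $f$ as a Fourier integral and using $\|e^{ikX}-e^{ikX'}\|\le|k|\,\|X-X'\|$.

\medskip\noindent
(i) \emph{The theory stays quantum at short distances.} There are $\kappa,\eta>0$ such that, for every $0<\ell\le1$, the algebra $\A(\cone_\ell)$ contains contractions $X,Y$ with $\rate X,\rate Y\le\kappa/\ell$ and $\|[X,Y]\Omega\|\ge\eta$.

\medskip\noindent
(ii) \emph{The number of local states obeys the Stefan--Boltzmann law.} There is $\beta>0$ such that, for every $E\ge1$, the map $\Theta(B)=e^{-\beta G}B\Omega$ on $\A(O_B)$ lies within $Ce^{-E}$, in operator norm, of a linear map $\Theta_E$ of rank at most $\exp(CE^{1/\nu})$. Here $G$ is $H$, or any self-adjoint $G\ge0$ with $G\Omega=0$ for which $e^{itG}\A(O_B)e^{-itG}$ commutes with $\A(O_A)$ on some interval $|t|<\tau$.

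\medskip\noindent
Condition (i) is a form of the quantum scaling limit of Buchholz and Verch \cite{bv}. Condition (ii) is a quantitative form of the phase-space conditions of Refs.~\cite{hs,bw}.

\medskip\noindent
{\bf Theorem.} \emph{There are $c,C>0$ such that the following hold for all sufficiently large $L$.}

\emph{(a) Under (i), there are finite families of two-outcome measurements in $O_A$ and $O_B$ such that every protocol using at most $L$ bits has error at least $\exp[-C(\ln L)^\nu]$ on some pair of them.}

\emph{(b) Under (ii), a single protocol, independent of $L$ and without shared randomness, has zero error on every pair of POVMs. For every pair it uses more than $L$ bits with probability at most $\exp[-c(\ln L)^\nu]$.}

\emph{(c) Both conditions hold for the free scalar field of mass $m>0$, and for $m=0$ if $D\ge2$. They also hold for every conformally covariant theory in which some local commutator does not annihilate $\Omega$, and whose conformal Hamiltonian has at most $\exp(CE^{1/\nu})$ states up to each energy $E\ge1$.}

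\medskip
Cutting off an exact protocol after $L$ bits causes an error no larger than the probability that it needed more. So (a) bounds the tail of every exact protocol from below, and (b) bounds the error of the best $L$-bit protocol from above. In the worst case over measurements, both optimal quantities $\varepsilon(L)$ obey
\be\label{law}
e^{-C(\ln L)^{1+1/D}}\le\varepsilon(L)\le e^{-c(\ln L)^{1+1/D}} .
\ee

I begin the proof of (a) by writing one qubit into a small region. The claim is that $\A(\cone_\ell)$ contains operators $K_0,K_1,F$ with
\be\label{cell}
K_s^\dagger K_{s'}=\delta_{ss'}R,\qquad F^\dagger F=1-R,\qquad \omega(R)\ge\eta_0,\qquad \rate{K_s},\rate F\le C/\ell,
\ee
where $\eta_0>0$ and $C$ do not depend on $\ell$.

Passing to real and imaginary parts and dividing $\eta$ by four, we may take $X,Y$ in (i) to be self-adjoint. Fix an integer $J\ge36/\eta$. Choose a smooth partition of unity $g_j\ge0$ on $[-1,1]$, with $|j|\le J$ and $g_j$ supported in $|t-j/J|<1/J$. Put $X_j=g_j(X)$. Then $X_jX_k=0$ for $|j-k|\ge2$, and
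\be
[X,Y]=\sum_{j,k}X_j[X,Y]X_k .
\ee
A term with $|j-k|\le1$ equals $X_j[X-j/J,Y]X_k$ and has norm at most $3/J$. Sort these terms into six classes according to $k-j$ and the parity of $j$. Within a class the terms have orthogonal ranges and orthogonal initial spaces. All six classes together therefore have norm at most $18/J\le\eta/2$.

The remaining terms, applied to $\Omega$, must then sum to a vector of norm at least $\eta/2$. Each is the difference of $(XX_j)YX_k$ and $X_jY(XX_k)$, which are contractions with square zero. One of these at most $2(2J+1)^2$ operators, call it $Z$, thus satisfies
\be
Z^2=0,\qquad\|Z\|\le1,\qquad\rate Z\le C/\ell,\qquad\omega(Z^\dagger Z)\ge\eta_1,
\ee
with $\eta_1>0$ independent of $\ell$. Take a smooth function $0\le f\le1/\sqrt2$ that vanishes near $0$ and equals $1/\sqrt2$ on $[\eta_1/2,1]$, and set
\be
K_0=(Z^\dagger Z)^{1/2}f(Z^\dagger Z),\qquad K_1=Zf(Z^\dagger Z),\qquad R=Z^\dagger Z\,f(Z^\dagger Z)^2,\qquad F=(1-R)^{1/2}.
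\ee
Since $Z^2=0$, we have $(Z^\dagger Z)^{1/2}Z=0$ and hence $K_0^\dagger K_1=0$. Both $K_0$ and $F$ are smooth functions of $Z^\dagger Z$, which gives the bounds on the rates. Finally $tf(t)^2\ge(t-\eta_1/2)/2$ on $[0,1]$, so Eq.~\eqref{cell} holds with $\eta_0=\eta_1/4$.

Next I assemble many such qubits into a register in Bob's region. Fix $0<\rho\le1$ and points $x_A,x_B$ with $\cone_{3\rho}+x_A\subset O_A$ and $\cone_\rho+x_B\subset O_B$. For any $n$, the region $\cone_\rho+x_B$ contains $n$ mutually spacelike translates of $\cone_\ell$ with $\ell=c\rho\,n^{-1/D}$. Put a copy of Eq.~\eqref{cell} in each. The map
\be
V_i=2^{-1/2}K_{i,0}\otimes\ket0+2^{-1/2}K_{i,1}\otimes\ket1+F_i\otimes\ket2
\ee
is an isometry that appends a three-valued label, on which $H$ acts trivially. The product $V=V_n\cdots V_1$ is an isometry whose rate is at most the sum of the $n$ rates. Hence $\|HV\Omega\|\le W$, where $W=Cn/\ell\le Cn^\nu$.

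For $S\subset\{1,\dots,n\}$ and $s\in\{0,1\}^S$ define
\be
T_{S,s}=\prod_{i\in S}K_{i,s_i}\prod_{i\notin S}F_i,\qquad
Q_S=\prod_{i\in S}R_i\prod_{i\notin S}(1-R_i),\qquad
h_S=2^{-|S|}\sum_s\|HT_{S,s}\Omega\|^2 .
\ee
Different cells commute, so $T_{S,s}^\dagger T_{S,s'}=\delta_{ss'}Q_S$, and the numbers $p_S=\omega(Q_S)$ form a probability distribution. The components of $V\Omega$ are $2^{-|S|/2}T_{S,s}\Omega$, so $\sum_Sh_S\le W^2$.

The mean of $|S|$ is at least $\eta_0n$, so the sets with $|S|\ge\eta_0n/2$ have total probability at least $\eta_0/2$. The sets with $p_S<\eta_02^{-n-3}$ have total probability at most $\eta_0/8$, and so do those with $h_S>8W^2p_S/\eta_0$. We can therefore fix one $S$, and drop it from the notation, such that
\be\label{register}
d:=2^{|S|}\ge2^{\eta_0n/2},\qquad p\ge\eta_02^{-n-3},\qquad h/p\le E_n^2,
\ee
where $E_n=Cn^\nu\ge1$.

For a unit vector $u\in\mathbb R^d$ put $T_u=\sum_su_sT_s$. Then $T_u^\dagger T_u=Q\le1$, and $\xi_u=p^{-1/2}T_u\Omega$ is a unit vector. Averaging over uniformly distributed $u$ gives
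\be\label{energy}
\mathbb E_u\|H\xi_u\|^2=h/p\le E_n^2 .
\ee
Bob can read this register. The polar decompositions $T_s=w_sQ^{1/2}$ give partial isometries $w_s\in\A(O_B)$, and $w_s^\dagger w_{s'}$ is $\delta_{ss'}$ times the support projection of $Q$. For a subspace $\Y\subset\mathbb R^d$ with orthogonal projector $\Pi_\Y$, the operator $B_\Y=\sum_{s,s'}(\Pi_\Y)_{ss'}w_sw_{s'}^\dagger$ is thus a projection in $\A(O_B)$, and
\be\label{read}
\langle\xi_u,B_\Y\xi_u\rangle=\|\Pi_\Y u\|^2 .
\ee

Now I show that Alice can load the register from her own region. This is a quantitative Reeh--Schlieder theorem \cite{rs}. Its mechanism is superoscillation, which Ber, Kenneth and Reznik used for remote state preparation \cite{bkr}. The claim is that for $0<\alpha,\delta<1$ there is a linear map $T\mapsto M$ from $\A(\cone_\rho+x_B)$ to $\A(O_A)$ with
\be\label{transport}
\|M\|\le\delta^{-C/\alpha}\|T\|,\qquad\|M\Omega-e^{-2\alpha H}T\Omega\|\le3\delta\|T\Omega\| .
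\ee

Write $x_B-x_A=t_+e_++t_-e_-$ with null vectors $e_\pm=(1,\pm{\bf e})$, where ${\bf e}$ points along the spatial separation. Then $U(te_\pm)=e^{itH_\pm}$, with $H_\pm=H\mp{\bf e}\cdot{\bf P}\ge0$. On the upper half plane let
\be
\Phi(z)=\frac1{\pi i}\ln\frac{z-\rho}{z+\rho}.
\ee
Its real part lies in $(0,1)$, with boundary values $1$ on $I=(-\rho,\rho)$ and $0$ outside. Let $P_\pm(t)$ be the Poisson kernel of the point $z_\pm=t_\pm+i\alpha$. Then ${\rm Re}\,\Phi(z_\pm)=\int_IP_\pm\ge c_1\alpha$, where $c_1>0$ depends only on $\rho$ and $t_\pm$. Put $\lambda=\ln(1/\delta)/(c_1\alpha)$. For $E\ge0$ the function $e^{izE+\lambda\Phi(z)}$ is bounded and analytic, so the Poisson formula gives
\be
e^{iz_\pm E}=\int_{\mathbb R}e^{itE}f_\pm(t)\,dt,\qquad f_\pm(t)=e^{\lambda[\Phi(t)-\Phi(z_\pm)]}P_\pm(t).
\ee
The integral of $|f_\pm|$ is at most $e^\lambda$ over $I$, and at most $e^{-\lambda c_1\alpha}=\delta$ outside $I$. Hence $\hat f_\pm(E)=\int_Ie^{itE}f_\pm(t)\,dt$ differs from $e^{iz_\pm E}$ by at most $\delta$, for all $E\ge0$. Define
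\be
M=\int_I\!\int_Idt\,dt'\,f_+(t)f_-(t')\,U(y)TU(y)^\dagger,\qquad y=x_A-x_B+te_++t'e_- .
\ee
The integrand is localized in $\cone_{3\rho}+x_A$, and $\|M\|\le e^{2\lambda}\|T\|$. Also $M\Omega=\hat f_+(H_+)\hat f_-(H_-)U(x_A-x_B)T\Omega$. The product $\hat f_+(H_+)\hat f_-(H_-)$ lies within $3\delta$ of $e^{iz_+H_+}e^{iz_-H_-}=e^{-2\alpha H}U(x_B-x_A)$. This proves Eq.~\eqref{transport}.

Apply it to $T=p^{-1/2}T_u$ with $\delta=10^{-3}$ and $\alpha=\delta/(2E_n)$, and call the result $M_u$. By Eq.~\eqref{register},
\be\label{Lambda}
\|M_u\|\le\Lambda:=\exp(Cn^\nu).
\ee
The distance $\Delta_u=\|M_u\Omega-\xi_u\|$ is at most $3\delta+2\alpha\|H\xi_u\|$, so Eq.~\eqref{energy} gives $\mathbb E_u\Delta_u^2\le(4\delta)^2$. Alice measures the effect $A_u=M_u^\dagger M_u/\Lambda^2$ and Bob measures $B_\Y$. Each reports $1$ if the effect occurs and $0$ otherwise, so no run is discarded. Since $M_u$ commutes with $B_\Y$, Eq.~\eqref{read} gives
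\be\label{prob}
\left|\Lambda^2\omega(A_uB_\Y)-\|\Pi_\Y u\|^2\right|\le\Delta_u(2+\Delta_u).
\ee
The mean of the right side over $u$ is below $0.01$.

It remains to show that $L$ bits cannot imitate these rare events. I use the rectangle bound of Klartag and Regev (Ref.~\cite{kr}, Sec.~4). For even $d$, let $\mu_0$ be the distribution of a uniform unit vector $u\in\mathbb R^d$ and an independent uniform subspace $\Y$ of dimension $d/2$. Let $\mu_1$ be the uniform distribution on the pairs with $u\perp\Y$. Their result is that, for universal constants $c_0,C_0>0$ and every product $\mathcal R$ of a measurable set of vectors with a measurable set of subspaces,
\be\label{KR}
0.8\,\mu_0(\mathcal R)-\mu_1(\mathcal R)\le C_0\exp(-c_0d^{1/3}).
\ee
Bounds of this type are known to give Bell inequalities that tolerate very low detection probabilities \cite{massar,laplante}. Barizien \emph{et al.} recently used this idea to remove the filtering step for many copies of a distillable state \cite{barizien}. Here I take
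\be
\mathcal I=0.8\,\mathbb E_{\mu_0}\Pr(1,1|u,\Y)-\mathbb E_{\mu_1}\Pr(1,1|u,\Y).
\ee
The mean of $\|\Pi_\Y u\|^2$ is $1/2$ under $\mu_0$ and $0$ under $\mu_1$, and $u$ is uniform under both. By Eq.~\eqref{prob} the vacuum gives $\mathcal I\ge0.38\,\Lambda^{-2}$.

The effects $A_u$ and $B_\Y$ are norm continuous in $u$ and $\Y$. Partition the sphere and the Grassmannian into finitely many Borel cells, on each of which the effects vary by at most $0.01\,\Lambda^{-2}$, and use one representative per cell. We obtain finite families of measurements with $\mathcal I\ge\Lambda^{-2}/3$.

Consider an $L$-bit protocol for these families, and fix all its random variables. It has at most $2^L$ transcripts. The inputs that produce a given transcript and the outputs $(1,1)$ form a measurable product set. Summing Eq.~\eqref{KR} over transcripts and averaging over the randomness gives $\mathcal I\le2^LC_0\exp(-c_0d^{1/3})$. If the error is at most $\varepsilon$ on every pair, then
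\be
1.8\,\varepsilon\ge\Lambda^{-2}/3-2^LC_0\exp(-c_0d^{1/3}).
\ee
Choose $n=\lceil(12/\eta_0)\log_2L\rceil$, so that $d^{1/3}\ge L^2$ by Eq.~\eqref{register}. By Eq.~\eqref{Lambda}, $\Lambda^2\le\exp[C(\ln L)^\nu]$. For large $L$ the subtracted term is therefore below $\Lambda^{-2}/6$, and $\varepsilon\ge\Lambda^{-2}/11$. This proves (a).

I turn to (b). The first step is an expansion, valid for self-adjoint $A\in\A(O_A)$ and $B\in\A(O_B)$,
\be\label{expansion}
\omega(AB)=\sum_{j\ge1}\lambda_j\,\varphi_j(A)\,\psi_j(B),\qquad0\le\lambda_j\le Ce^{-c(\ln j)^\nu},
\ee
where $\varphi_j,\psi_j$ are real linear functionals of norm at most one. Product expansions obtained from phase-space conditions are a standard tool \cite{bdf,hollands}. What matters here is the rate of decay.

For contractions $A,B$ define $\mathcal F(z)=\langle\Omega,Ae^{izG}B\Omega\rangle$ in the upper half plane and $\mathcal F(z)=\langle\Omega,Be^{-izG}A\Omega\rangle$ in the lower one. By commutativity the two definitions agree on $(-\tau,\tau)$. So $\mathcal F$ is analytic and bounded by one on the plane cut along the real half-lines $|t|\ge\tau$. If $\Theta_E(B)=0$, then (ii) gives $|\mathcal F(z)|\le Ce^{-E}$ for ${\rm Im}\,z\ge\beta$. The two-constants theorem then gives
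\be\label{kernel}
|\omega(AB)|=|\mathcal F(0)|\le Ce^{-\theta E}.
\ee
Here $\theta>0$ is the harmonic measure of the line ${\rm Im}\,z=\beta$, seen from $0$ in the part of the cut plane below that line.

Let $\Xi(B)=\omega(\,\cdot\,B)$. It maps the real Banach space of self-adjoint elements of $\A(O_B)$ into the dual of the corresponding space for $\A(O_A)$. In the first space, the kernel of $\Theta_E$ is closed and has codimension at most $N_E=2\exp(CE^{1/\nu})$. By Auerbach's lemma, every finite-dimensional normed space has a basis of unit vectors whose coordinate functionals have norm one. Lifting such a basis from the quotient gives a projection $\Pi_E$ with the same kernel, rank at most $N_E$ and norm at most $2N_E$. Put $\Xi_E=\Xi\Pi_E$ and $\Xi_0=0$. Since $\nu>1$, Eq.~\eqref{kernel} implies
\be
\|\Xi-\Xi_E\|\le(1+2N_E)\,Ce^{-\theta E}\le Ce^{-\theta E/2}.
\ee
Thus $\Xi=\sum_{E=1}^\infty(\Xi_E-\Xi_{E-1})$. An Auerbach basis of the range splits the $E$th summand into at most $2N_E$ rank-one terms, each of norm at most $Ce^{-\theta E/2}$. List all terms in order of increasing $E$. If term $j$ comes from summand $E$, then $j\le2EN_E$, so $E\ge c(\ln j)^\nu$. This proves Eq.~\eqref{expansion}.

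The hidden interaction can now be described. It refines Bob's knowledge step by step, as in the finite-dimensional protocol of Massar \emph{et al.} \cite{mbcc}, but it reveals the coordinates of Eq.~\eqref{expansion} gradually. Alice draws her output $a$ with probability $\omega(A_a)$ and computes $y_j=\varphi_j(A_a)/\omega(A_a)$. Bob must then produce $b$ with probability
\be\label{target}
q(b)=\sum_j\lambda_jy_j\psi_j(B_b).
\ee
Any signed sum of the effects of a POVM is a self-adjoint contraction. Therefore
\be\label{signs}
\sum_a|\varphi_j(A_a)|\le1,\qquad\sum_b|\psi_j(B_b)|\le1,
\ee
whatever the number of outcomes. In particular, the mean of $|y_j|$ over $a$ is at most one. Alice first sends the integer $N=1+\lfloor\sum_j|y_j|/j^2\rfloor$, in a prefix code of at most $2\log_2N+1$ bits. The mean of $N$ is below $3$, and Bob now knows that $|y_j|\le Nj^2$ for all $j$.

In round $k=1,2,\dots$, Alice sends $2k-1$ further bits. After them Bob knows, for each $j\le k$, which of $2^k$ equal subintervals of $[-Nj^2,Nj^2]$ contains $y_j$. Let $q_k(b)$ be the larger of zero and the least value of Eq.~\eqref{target} compatible with these intervals, and put $q_0=0$. The intervals are nested, so $q_{k-1}(b)\le q_k(b)\le q(b)$. By Eq.~\eqref{signs},
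\be\label{gap}
1-\sum_bq_k(b)\le N\delta_k,\qquad\delta_k=2^{1-k}\sum_{j\ge1}j^2\lambda_j+2\sum_{j>k}j^2\lambda_j .
\ee
If round $k$ is reached, Bob stops and outputs $b$ with probability $[q_k(b)-q_{k-1}(b)]/[1-\sum_{b'}q_{k-1}(b')]$. He sends one bit to say whether he has stopped. Given $a$, his probability of having output $b$ by round $k$ is $q_k(b)$, which tends to $q(b)$. The simulation is therefore exact.

The first $k$ rounds use $k^2+k$ bits, which is at most $L/2$ for $k=\lfloor\sqrt L/2\rfloor$. Averaging Eq.~\eqref{gap} over $a$ and applying Markov's inequality to $N$ gives
\be
\Pr(\text{more than $L$ bits})\le3\delta_k+3\cdot2^{1/2-L/4}.
\ee
Since $\nu>1$, Eq.~\eqref{expansion} gives $\delta_k\le Ce^{-c(\ln k)^\nu}$. This proves (b).

Finally I prove (c), starting with conformal theories. Take local contractions $X,Y$ with $[X,Y]\Omega\ne0$, and average each over a short time interval. The averages have finite rates. They converge strongly as the interval shrinks, so their commutator can be kept nonzero on $\Omega$. Dilations fix $\Omega$ and rescale lengths and $H$ inversely, which gives (i) for all $\ell$. For (ii), let $G$ be the conformal Hamiltonian. Its flow moves $O_B$ continuously, so the regions stay spacelike for short times. Take $\beta=1$, and let $\Theta_E$ be $\Theta$ followed by the projection onto $G\le E$. The error is at most $e^{-E}$, and the rank obeys the assumed bound. For $D=1$ that bound is the Cardy growth $\exp(C\sqrt E)$. It holds, for example, for the observables generated by the stress tensor at any unitary central charge, whose states are counted by partitions.

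For the free field let $h=(m^2-\nabla^2)^{1/2}$ be the one-particle energy. The time-zero fields, extended complex linearly, are
\be
\phi(f)=\frac{a^\dagger(h^{-1/2}f)+a(h^{-1/2}\bar f)}{\sqrt2},\qquad
\dot\phi(g)=\frac{i\,[a^\dagger(h^{1/2}g)-a(h^{1/2}\bar g)]}{\sqrt2}.
\ee
The algebra $\A(\cone_r)$ is generated by the Weyl operators $e^{i[\phi(f)+\dot\phi(g)]}$ with real smooth $f,g$ supported in $|{\bf x}|<r$.

To check (i), fix such $f,g$ supported in $|{\bf x}|<1/2$, with $\int f=0$ and $\int fg=\pi$. Put $f_\ell=\ell^{-(D+1)/2}f({\bf x}/\ell)$ and $g_\ell=\ell^{-(D-1)/2}g({\bf x}/\ell)$. The unitaries $e^{i\phi(f_\ell)}$ and $e^{i\dot\phi(g_\ell)}$ anticommute. By scaling, their one-particle vectors $\zeta=h^{-1/2}f_\ell$ and $\zeta=ih^{1/2}g_\ell$ satisfy $\|\zeta\|\le C$ and $\|h\zeta\|\le C/\ell$ for $\ell\le1$. Evolution for a time $|t|\le\epsilon\ell$ therefore moves them by at most $C\epsilon$. A product of two Weyl operators applied to $\Omega$ depends uniformly continuously on their one-particle vectors in bounded sets. Let $X,Y$ be the averages of the two unitaries over $|t|\le\epsilon\ell$. For a small fixed $\epsilon$ they lie in $\A(\cone_\ell)$, have rates at most $1/(\epsilon\ell)$, and satisfy $\|[X,Y]\Omega\|\ge1$.

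To check (ii) with $G=H$, I follow the approach of Buchholz and Wichmann \cite{bw} and keep track of the rate. Take $r$ with $O_B\subset\cone_r$. Let $\chi$ be a smooth real cutoff equal to one for $|{\bf x}|\le r$ and supported in $|{\bf x}|\le r+1$. For a one-particle unit vector $\zeta$ put $v_\pm=h^{\pm1/2}e^{-\beta h}\zeta$. The commutator of $a(e^{-\beta h}\zeta)$ with a Weyl operator of $\A(\cone_r)$ is a multiple of that operator, and it involves $v_\pm$ only on $|{\bf x}|<r$. It therefore equals the commutator with
\be
\tilde a(\zeta)=2^{-1/2}\,[\phi(\chi\bar v_+)+i\dot\phi(\chi\bar v_-)].
\ee
On states with fewer than $k$ particles, $\tilde a(\zeta)$ and its adjoint have norm at most $\sqrt k\,t(\zeta)$, where
\be
t(\zeta)=\|h^{-1/2}\chi v_+\|+\|h^{1/2}\chi v_-\| .
\ee

By the Cauchy--Schwarz inequality in momentum space, $v_\pm$ extend analytically to $|{\rm Im}\,{\bf z}|<\beta/2$ and are bounded there by
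\be
\epsilon_\beta=\Big[(2\pi)^{-D}\int(h+h^{-1})e^{-\beta h}\,d^Dp\Big]^{1/2}.
\ee
For the stated masses this is finite and tends to zero as $\beta\to\infty$. Let $\beta\ge4(r+2)$, and suppose that the Taylor coefficients of $v_\pm$ at the origin vanish in all degrees below $k$. The Schwarz lemma gives $|v_\pm({\bf z})|\le\epsilon_\beta2^{-k}$ for $|{\bf z}|\le r+2$. Cauchy's estimate then bounds the gradients on the support of $\chi$. Hence $t(\zeta)\le C\epsilon_\beta2^{-k}$, with $C$ independent of $\beta$ and $k$.

These vanishing conditions define decreasing closed subspaces of codimension at most $2k^D$. By analyticity their intersection is zero. So there is an orthonormal basis $\zeta_1,\zeta_2,\dots$ in which $\zeta_j$ lies in the $k$th subspace whenever $j>2k^D$. It follows that $t(\zeta_j)\le C\epsilon_\beta2^{-(j/2)^{1/D}}$. We can now fix $\beta$ so large that
\be
s_j:=2\sqrt{j(j+1)}\;t(\zeta_j)\le e^{-cj^{1/D}}\qquad\text{for all }j\ge1 .
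\ee

Let $\ket{\bf n}$ be an occupation number state in this basis, with $|{\bf n}|=\sum_jn_j$ and ${\bf n}!=\prod_jn_j!$. For a Weyl operator $B$, the number $\sqrt{{\bf n}!}\,\langle{\bf n}|\Theta(B)\rangle$ is the vacuum expectation of the nested commutator of $B$ with $n_j$ copies of each $\tilde a(\zeta_j)$. Expanded, this is a sum of $2^{|{\bf n}|}$ matrix elements of $B$ between finite-particle vectors. By linearity and weak continuity the identity extends to all $B\in\A(\cone_r)$. Each matrix element is at most $\sqrt{|{\bf n}|!}\,\prod_jt(\zeta_j)^{n_j}\|B\|$ in modulus. Since $\sum_j1/[j(j+1)]=1$, the multinomial theorem gives $|{\bf n}|!/{\bf n}!\le\prod_j[j(j+1)]^{n_j}$. Therefore
\be
|\langle{\bf n}|\Theta(B)\rangle|\le s_{\bf n}\|B\|,\qquad s_{\bf n}=\prod_js_j^{n_j}.
\ee
For $0<x\le1$, comparison with an integral gives
\be\label{partition}
\sum_{\bf n}s_{\bf n}^x=\prod_j(1-s_j^x)^{-1}\le\exp(Cx^{-D}).
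\ee
Define $\Theta_E$ by keeping the components with $s_{\bf n}\ge e^{-2E}$. By Eq.~\eqref{partition} there are at most $\exp(2xE+Cx^{-D})$ of them, and the choice $x=E^{-1/(D+1)}$ makes this $\exp(CE^{1/\nu})$. The discarded part has squared norm at most $e^{-2E}\sum_{\bf n}s_{\bf n}\le Ce^{-2E}$. This proves (ii) and completes the proof of the theorem.

I have shown that the nonlocality of the vacuum has a definite information cost, given by Eq.~\eqref{law}. An instantaneous hidden exchange can account exactly for all measurements in two separated bounded regions, and all moments of its length are finite. No exchange of bounded length can do so, and in particular no local model can. The distance independence proposed in Ref.~\cite{hong} holds in a precise sense: the exponent $1+1/D$ depends on neither the distance, the size of the regions nor the mass, and equals $4/3$ in three space dimensions. The constants $c$ and $C$ do depend on these data, and I have not determined their best values or verified (i) and (ii) for interacting massive theories. The effects in (a) are far too small to measure at large distances. The theorem does not assert that nature performs such an exchange, and the model in (b) permits no signalling, because its statistics are exactly the quantum ones. It fixes what any explanation of vacuum correlations by hidden messages has to supply.

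\begin{references}
\bibitem{epr} Einstein, A., Podolsky, B. \& Rosen, N., Can quantum-mechanical description of physical reality be considered complete? {\it Phys. Rev.} {\bf 47}, 777-780 (1935).
\bibitem{bell} Bell, J.S., On the Einstein Podolsky Rosen paradox. {\it Physics} {\bf 1}, 195-200 (1964).
\bibitem{hong} Hong, F.-Y., The origin of quantum nonlocality. Preprint, arXiv (February 2010).
\bibitem{bancal} Bancal, J.-D. {\it et al.}, Quantum non-locality based on finite-speed causal influences leads to superluminal signalling. {\it Nat. Phys.} {\bf 8}, 867-870 (2012).
\bibitem{li} Li, W., Hu, M., Deng, D.-L. \& Scarani, V., Cluster-state witnesses of finite-speed hidden influences. arXiv:2608.05271 (2026).
\bibitem{bct} Brassard, G., Cleve, R. \& Tapp, A., Cost of exactly simulating quantum entanglement with classical communication. {\it Phys. Rev. Lett.} {\bf 83}, 1874-1877 (1999).
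\bibitem{toner} Toner, B.F. \& Bacon, D., Communication cost of simulating Bell correlations. {\it Phys. Rev. Lett.} {\bf 91}, 187904 (2003).
\bibitem{mbcc} Massar, S., Bacon, D., Cerf, N.J. \& Cleve, R., Classical simulation of quantum entanglement without local hidden variables. {\it Phys. Rev. A} {\bf 63}, 052305 (2001).
\bibitem{gois} de Gois, C., Santos, T.S.R. \& Vieira, C., Quantum communication and Bell nonlocality require infinite classical communication to simulate. arXiv:2609.04182 (2026).
\bibitem{sw} Summers, S.J. \& Werner, R., Maximal violation of Bell's inequalities is generic in quantum field theory. {\it Commun. Math. Phys.} {\bf 110}, 247-259 (1987).
\bibitem{hc} Halvorson, H. \& Clifton, R., Generic Bell correlation between arbitrary local algebras in quantum field theory. {\it J. Math. Phys.} {\bf 41}, 1711-1717 (2000).
\bibitem{vw} Verch, R. \& Werner, R.F., Distillability and positivity of partial transposes in general quantum field systems. {\it Rev. Math. Phys.} {\bf 17}, 545-576 (2005).
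\bibitem{rrs} Reznik, B., Retzker, A. \& Silman, J., Violating Bell's inequalities in vacuum. {\it Phys. Rev. A} {\bf 71}, 042104 (2005).
\bibitem{ww} Werner, R.F. \& Wolf, M.M., Bell inequalities and entanglement. arXiv:quant-ph/0107093 (2001).
\bibitem{bv} Buchholz, D. \& Verch, R., Scaling algebras and renormalization group in algebraic quantum field theory. {\it Rev. Math. Phys.} {\bf 7}, 1195-1239 (1995).
\bibitem{hs} Haag, R. \& Swieca, J.A., When does a quantum field theory describe particles? {\it Commun. Math. Phys.} {\bf 1}, 308-320 (1965).
\bibitem{bw} Buchholz, D. \& Wichmann, E.H., Causal independence and the energy-level density of states in local quantum field theory. {\it Commun. Math. Phys.} {\bf 106}, 321-344 (1986).
\bibitem{rs} Reeh, H. \& Schlieder, S., Bemerkungen zur Unit\"ar\"aquivalenz von Lorentzinvarianten Feldern. {\it Nuovo Cimento} {\bf 22}, 1051-1068 (1961).
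\bibitem{bkr} Ber, R., Kenneth, O. \& Reznik, B., Superoscillations underlying remote state preparation for relativistic fields. {\it Phys. Rev. A} {\bf 91}, 052312 (2015).
\bibitem{kr} Klartag, B. \& Regev, O., Quantum one-way communication can be exponentially stronger than classical communication. {\it Proc. 43rd ACM STOC}, 31-40 (2011); arXiv:1009.3640.
\bibitem{massar} Massar, S., Nonlocality, closing the detection loophole, and communication complexity. {\it Phys. Rev. A} {\bf 65}, 032121 (2002).
\bibitem{laplante} Laplante, S., Lauri\`ere, M., Nolin, A., Roland, J. \& Senno, G., Robust Bell inequalities from communication complexity. {\it Quantum} {\bf 2}, 72 (2018).
\bibitem{barizien} Barizien, V., Brunner, N., Donnadieu, E. \& Sekatski, P., All distillable states are multi-copy Bell nonlocal. arXiv:2612.24527 (2026).
\bibitem{bdf} Buchholz, D., D'Antoni, C. \& Fredenhagen, K., The universal structure of local algebras. {\it Commun. Math. Phys.} {\bf 111}, 123-135 (1987).
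\bibitem{hollands} Hollands, S. \& Sanders, K., {\it Entanglement measures and their properties in quantum field theory} (Springer, Cham, 2018).
\end{references}

\end{document}
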